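# A Tight Bound for Reconfiguring Disks in the Lifting Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the reconfiguration of $n$ pairwise disjoint disks of arbitrary radii. A *move* lifts one disk and puts it down anywhere it does not overlap the others. Bereg and Dumitrescu [SoCG 2005] proved that $9n/5$ moves always suffice to reach a given target configuration, and that $\lfloor 5n/3\rfloor$ moves are sometimes necessary.

We close this gap by showing that $\lfloor 5n/3\rfloor$ moves always suffice. The same number is the exact worst case for homothetic copies of any planar convex shape, with or without labels. The proof partitions the objects into three classes such that, once any two classes are parked, the third can move directly to its targets.

## 1 Introduction

Geometric reconfiguration problems ask how many moves are needed to bring a set of objects from a start configuration to a target configuration. In the *lifting model*, a move picks up one object and places it at any free position in the plane. This describes, for instance, a robot arm that rearranges objects on a table. Since $n$ objects can be parked far away and then carried to their targets, $2n$ moves always suffice. The question is how much of this parking can be avoided.

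Without assumptions on the shapes, almost none of it can: turning $n$ thin horizontal bars into $n$ vertical bars that cross all of them takes $2n-1$ moves. Disks behave differently. Bereg and Dumitrescu [3] showed that $9n/5$ moves suffice for disks of arbitrary radii, using the planarity of the graph of overlaps between start and target disks. They also constructed instances that require $\lfloor 5n/3\rfloor$ moves, and extended their analysis to homothetic copies of a convex object. To our knowledge, neither bound has been improved since; see also the survey by Dumitrescu [6]. This leaves the following problem.

**Problem 1.** *How many lifting moves are needed, in the worst case, to reconfigure $n$ disks of arbitrary radii?*

### 1.1 Our contribution

We solve Problem 1 exactly, for every $n$ and for every convex shape in place of the disk. Call a set of objects *direct* if, with all other objects out of the way, its members can reach their targets with one move each. Our main structural result is the following.

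**Theorem 2.** *In every instance consisting of homothetic copies of a planar convex shape, the objects can be partitioned into three direct sets.*

Parking the two smallest sets gives the upper bound in the next theorem.

**Theorem 3.** *For every planar convex shape $K$, any $n$ homothetic copies of $K$ can be reconfigured with at most $\lfloor 5n/3\rfloor$ moves. For every $K$ and $n$, this bound is attained both by labeled translates and by unlabeled copies of different sizes.*

*In particular, the answer to Problem 1 is $\lfloor 5n/3\rfloor$.*

As any two of the three sets may be parked, we also obtain a weighted version.

**Corollary 4.** *If each move of object $i$ costs $\omega_i\ge0$, then every such instance can be solved at total cost at most $\frac53\sum_i\omega_i$.*

Planarity alone does not imply Theorem 2. We show that, for plane graphs, every obstruction involves a $4$-cycle that passes through one position of an object and surrounds the other. Moreover, on each $4$-cycle we can make the smaller start position and the smaller target position harmless. The two larger positions are harmless for a geometric reason: their counterparts do not fit inside the cycle. Table 1 compares the bounds.

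**Table 1.** Worst-case number of lifting moves for $n$ disks of arbitrary radii.

| | Lower bound | Upper bound |
|---|---|---|
| Bereg and Dumitrescu [3] | $\lfloor 5n/3\rfloor$ | $9n/5$ |
| Theorem 3 | $\lfloor 5n/3\rfloor$ | $\lfloor 5n/3\rfloor$ |

### 1.2 Definitions and concepts

A *convex shape* is an open, bounded, convex set $K\subset\mathbb R^2$ containing the origin. A *homothetic copy* of $K$ is a set $X=c_X+r_XK$ with *center* $c_X$ and *size* $r_X>0$. Two copies *overlap* if they intersect; since they are open, touching is allowed.

An *instance* consists of pairwise disjoint *start positions* $S_1,\dots,S_n$ and pairwise disjoint *target positions* $T_1,\dots,T_n$. All are homothetic copies of $K$, and $S_i$ and $T_i$ have the same size. In the *labeled* version, object $i$ must go from $S_i$ to $T_i$. In the *unlabeled* version, objects of equal size are interchangeable. It suffices to prove upper bounds for the labeled version.

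**Direct sets.** Formally, $D\subseteq\{1,\dots,n\}$ is *direct* if it can be ordered so that $T_i\cap S_j=\emptyset$ whenever $i$ precedes $j$. Direct sets may be empty. Given a direct set $D$, we park all other objects, move the objects of $D$ to their targets in this order, and then bring the parked objects to their targets. This takes at most $2n-|D|$ moves.

The *overlap graph* $G$ has a white vertex for each start position and a black vertex for each target position. It contains the edge $S_iT_j$ if $i\neq j$ and the two positions overlap. In particular, $S_i$ and $T_i$ are never adjacent.

**Layouts.** For $x,y\in\mathbb R^3$, we write $x\le y$ if $x_k\le y_k$ for $k=1,2,3$. A *layout* of a bipartite graph with white and black vertices is a map $p$ from its vertices to $\mathbb R^3$ such that
$$p_k(w)<p_k(b)\qquad\text{for } k=1,2,3$$
whenever a white vertex $w$ is adjacent to a black vertex $b$. A *pair* $(w,b)$ always consists of a white vertex $w$ and a black vertex $b$. It is *reversed in coordinate $k$* if $p_k(w)>p_k(b)$, and *reversed* if this holds for some $k$.

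**Quadrangulations.** A *quadrangulation* is a simple plane graph in which every face, including the outer face, is bounded by a $4$-cycle. It is bipartite, and we color its two classes white and black. A vertex is *inner* if it is not on the outer cycle. The word *inside* always refers to the open bounded region of a cycle.

A *weighted* quadrangulation has pairwise distinct positive vertex weights $\rho$. For a $4$-cycle $C$, we denote its white vertices by $v_C,u_C$ and its black vertices by $f_C,g_C$, where
$$\rho(v_C)<\rho(u_C)\qquad\text{and}\qquad\rho(f_C)<\rho(g_C).$$
We call $u_C$ and $g_C$ the *heavy* vertices of $C$. For the outer cycle, we simply write $v,u,f,g$.

A pair is *hidden* if there is a $4$-cycle $C$ such that one vertex of the pair is a heavy vertex of $C$ and the other lies inside $C$. A pair is *exposed* if it is neither adjacent nor hidden. Note that no exposed pair contains $u$ or $g$.

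### 1.3 Further related work

The number of moves has also been studied when the disks must stay in the plane. For sliding along arbitrary curves, Bereg, Dumitrescu, and Pach [4] showed that disks of arbitrary radii may need $2n-o(n)$ moves, while $3n/2+o(n)$ moves suffice for unlabeled congruent disks. For straight translations of unlabeled congruent disks, Abellanas, Bereg, Hurtado, García Olaverri, Rappaport, and Tejel [1] gave an upper bound of $2n-1$, and Dumitrescu and Jiang [7] gave a lower bound of $\lfloor5n/3\rfloor-1$. Abrahamsen and Halperin [2] discuss algorithmic questions in these models.

In robotics, the lifting model is known as tabletop rearrangement. Direct sets are the acyclic vertex sets of the *dependency digraph*, which records which objects block which targets. Han, Stiffler, Krontiris, Bekris, and Yu [13] used this connection to show that minimizing the number of moves is NP-hard. Unlabeled congruent disks need far less parking than the instances considered here: $n+O(n^{2/3})$ moves suffice [3], and Gao, Feng, and Yu [12] proved that the worst-case number of disks parked simultaneously is $\Theta(\sqrt n)$.

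Our tools come from order dimension, where reversing incomparable pairs with few linear orders is the standard task. Extending work of Schnyder [15], Brightwell and Trotter [5] proved that the face lattice of a $3$-polytope has dimension four, and that the dimension drops to three when one facet is removed. Miller [14] connected these results to orthogonal surfaces. We use the resulting strong form of the Brightwell–Trotter theorem, due to Felsner [8]. Felsner, Li, and Trotter [10] showed that orders of height two with planar cover graphs have dimension at most four. Applied to the overlap graph, their theorem gives four direct sets, and hence $7n/4$ moves.

## 2 Layouts for plane quadrangulations

In this section, we show that every weighted quadrangulation, with $u$ and $g$ removed, has a layout that reverses all exposed pairs. We first treat quadrangulations without separating $4$-cycles, and then nest the resulting layouts.

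**High-level intuition.** Some pairs must be given up. The cube graph has four antipodal pairs, and no coordinate of a layout can reverse two of them. If every $4$-cycle bounds a face, the Brightwell–Trotter theorem shows that it is enough to give up the pairs at one vertex.

In general, we shrink the contents of a separating $4$-cycle $C$ to a tiny cluster and place it between the white and the black vertices of $C$. A vertex of $C$ can distinguish between vertices of the cluster only if it is level with the cluster in some coordinate. We will find one such coordinate for $v_C$ and a different one for $f_C$. Hence only the heavy vertices of $C$ are given up, and only with respect to the vertices inside $C$.

**Frames for skeletons.** We use the following theorem on rigid orthogonal surfaces. It is due to Felsner [8]; see Felsner and Zickfeld [11] for another proof, and Felsner and Kappes [9, Sections 1 and 2] for an overview. We have rescaled the three axes.

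**Theorem 5 ([8]).** *Let $M$ be a simple $3$-connected plane graph, and let $a_1,a_2,a_3$ be distinct vertices of its outer face. There is a map $q$ from the vertices, edges, and bounded faces of $M$ to $[0,1]^3$ with the following properties.*

1. *Each edge and each bounded face is mapped to the coordinatewise maximum of its vertices. We have $q(x)\le q(y)$ if and only if $x$ is contained in $y$, where edges and faces include their boundaries.*
2. *The point $q(a_k)$ is the $k$-th unit vector, and $q_k(w)<1$ for every vertex $w\ne a_k$.*
3. *If a vertex $w$ lies on a bounded face $b$, then $q(w)$ and $q(b)$ agree in some coordinate.*

Property 3 expresses that $q(b)$ lies on the orthogonal surface generated by the vertices.

A *skeleton* is a weighted quadrangulation with at least one inner vertex in which every $4$-cycle bounds a face. We identify faces with their boundary cycles. The *elements* of a skeleton are its bounded faces and its vertices other than $u$ and $g$. We order them as follows. A white vertex is below its black neighbors and below the faces containing it, and a face is below its black vertices. We denote this partial order by $\preceq$.

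A *frame* is a map $q$ from the elements to $\mathbb R^3$ with the following properties.

- **(F1)** We have $q(x)\le q(y)$ if and only if $x\preceq y$.
- **(F2)** Among all elements, $v$ minimizes $q_2$ and $q_3$, and $f$ maximizes $q_1$ and $q_3$.
- **(F3)** Every bounded face $C$ has two distinct coordinates $i_C$ and $j_C$ such that
$$q_{i_C}(v_C)=q_{i_C}(C)\ \text{ unless } v_C=u,\qquad q_{j_C}(f_C)=q_{j_C}(C)\ \text{ unless } f_C=g.$$
Moreover, $i_C=1$ if $v_C=v$, and $j_C=2$ if $f_C=f$.

**Lemma 6.** *Every skeleton $R$ has a frame.*

*Proof.* We distinguish two cases.

*Case 1: $R=K_{2,3}$.* There is a single inner vertex $x$. The definition of a frame is invariant under exchanging the colors and replacing $q$ by $(-q_2,-q_1,-q_3)$, so we may assume that $x$ is black. The bounded faces are $C=ufvx$ and $C'=uxvg$. Set
$$q(v)=(0,-1,-1),\qquad q(C)=(0,0,1),\qquad q(C')=(0,1,0),$$
$$q(f)=(1,0,2),\qquad q(x)=(1,1,1).$$
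Properties (F1) and (F2) can be read off. For (F3), we have $v_C=v_{C'}=v$ and take $i_C=i_{C'}=1$. We take $j_C=2$ if $f_C=f$, and $j_C=3$ if $f_C=x$. Finally, we take $j_{C'}=2$.

*Case 2: $R\ne K_{2,3}$.* No two vertices have three common neighbors. Otherwise, they would span a $K_{2,3}$ whose three cycles all bound faces, so this $K_{2,3}$ would be all of $R$.

Let $M$ be the plane graph on the white vertices obtained by drawing the white diagonal in every face of $R$, including the outer face. The faces of $M$ correspond to the black vertices of $R$, and they are bounded by cycles because $R$ is simple. Two parallel edges of $M$ would come from two faces of $R$ with the same white vertices, and hence with the same black vertices. Then $R$ would be a $4$-cycle, which has no inner vertex. Thus $M$ is simple and $2$-connected. It is not a triangle, since $R\neq K_{2,3}$.

If two vertices separated $M$, some closed curve through these two vertices and two faces of $M$ would have vertices on both sides. This would give a $4$-cycle of $R$ that bounds no face. Hence $M$ is $3$-connected.

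Viewing the drawing on the sphere, we make $g$ the outer face of $M$. Apply Theorem 5 with $a_1=v$, $a_3=u$, and any third vertex $a_2$ of that face. The bounded faces of $R$ correspond to the edges of $M$ other than $uv$, and $\preceq$ corresponds to containment. This gives (F1). We have $q(v)=(1,0,0)$, and $q_1(f)=q_3(f)=1$ because the face $f$ contains $u$ and $v$. This gives (F2).

For (F3), consider a bounded face $C$ of $R$. The points $q(v_C)$ and $q(u_C)$ are incomparable, so there is a coordinate $i$ with
$$q_i(u_C)<q_i(v_C)=q_i(C).\tag{1}$$
If $v_C=v$, then necessarily $i=1$.

Suppose first that $f_C\neq f$. We set $i_C=i$. If $f_C=g$, any other coordinate serves as $j_C$. Otherwise, Theorem 5(3) gives a coordinate $j$ with $q_j(u_C)=q_j(f_C)$. Since $q(u_C)\le q(C)\le q(f_C)$, this common value is $q_j(C)$. By (1), we have $j\ne i$, and we set $j_C=j$.

Now suppose that $f_C=f$. Every vertex $w\notin\{u,v\}$ of the face $f$ has $q_1(w),q_3(w)<1$, so $q_2(w)=q_2(f)$ by Theorem 5(3). At least one white vertex of $C$ is such a vertex $w$. Hence $q_2(C)=q_2(f)$, and we set $j_C=2$. It remains to choose $i_C\neq2$.

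- If $C$ contains neither $u$ nor $v$, its white vertices agree in coordinate $2$. Then $i\ne2$, and we set $i_C=i$.
- If its white vertices are $v$ and $w$, then $q(C)=(1,q_2(w),q_3(w))$. We set $i_C=1$ if $v_C=v$, and $i_C=3$ if $v_C=w$.
- If its white vertices are $u$ and $w$, then $q(C)=(q_1(w),q_2(w),1)$, and we set $i_C=1$. ∎

**Nesting the layouts.** We now pass from skeletons to arbitrary quadrangulations. The second sentence of the following statement is needed for the induction.

**Proposition 7.** *For every weighted quadrangulation $Q$, the graph $Q-\{u,g\}$ has a layout that reverses every exposed pair of $Q$. Moreover, exposed pairs containing $v$ are reversed in coordinate $1$, and exposed pairs containing $f$ are reversed in coordinate $2$.*

*Proof.* We use induction on the number of inner vertices. If there are none, there are no exposed pairs, and we take $p(v)=(0,0,0)$ and $p(f)=(1,1,1)$. The inductive step has three parts: we construct a map $p$, check that it is a layout, and check that it reverses the exposed pairs.

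*Construction.* Consider the subgraphs of $Q$ that are quadrangulations with the same outer cycle and at least one inner vertex. Let $R$ be one with the fewest vertices. If a $4$-cycle of $R$ other than the outer cycle had a vertex of $R$ inside, we could delete everything inside it. An inner vertex would remain on that cycle, contradicting minimality. Since $4$-cycles in bipartite graphs have no chords, $R$ is a skeleton and an induced subgraph of $Q$. Let $q$ be a frame of $R$, as provided by Lemma 6.

For each bounded face $C$ of $R$, let $Q_C$ consist of $C$ and the part of $Q$ inside it. This quadrangulation has fewer inner vertices than $Q$. Let $p^C$ be its layout from the induction hypothesis, translated so that
$$p^C_1(v_C)=0\qquad\text{and}\qquad p^C_2(f_C)=0.$$
Every exposed pair of $Q$ with both vertices in $Q_C$ is also exposed in $Q_C$.

Let $e_1,e_2,e_3$ be the unit vectors, let $\mathbf 1=(1,1,1)$, and let $\delta,\varepsilon>0$. For white vertices $w\ne u$ and black vertices $b\neq g$ of $R$, set
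$$p(w)=q(w)-\delta\rho(w)\mathbf 1,\qquad p(b)=q(b)+\delta\rho(b)\mathbf 1.$$
For a bounded face $C$ of $R$, write $i=i_C$ and $j=j_C$, and let $\ell$ be the remaining coordinate. Define
$$z_C=q(C)-\delta\rho(v_C)\,e_i+\delta\rho(f_C)\,e_j,$$
and place each vertex $x$ inside $C$ at
$$p(x)=z_C+\varepsilon\bigl(p^C_1(x)\,e_i+p^C_2(x)\,e_j+p^C_3(x)\,e_\ell\bigr).$$
We first choose $\delta$ sufficiently small, and then $\varepsilon$ sufficiently small in terms of $\delta$.

*The map is a layout.* Edges of $R-\{u,g\}$ satisfy the required inequalities by (F1) and $\rho>0$. Edges with both endpoints inside a face $C$ satisfy them by induction. Every other edge joins a vertex of some face $C$ to a vertex inside $C$.

For a white vertex $w\neq u$ of $C$ and any coordinate $k$, we have
$$p_k(w)\le q_k(C)-\delta\rho(w)\le (z_C)_k.$$
Because $\rho(u_C)>\rho(v_C)>0$, the second inequality is strict unless $w=v_C$ and $k=i_C$. Whenever it is strict, $p_k(w)<p_k(x)$ holds for all $x$ inside $C$, by the choice of $\varepsilon$. In the exceptional case, both inequalities are equalities by (F3). Thus, for $x$ inside $C$,
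$$p_{i_C}(x)-p_{i_C}(v_C)=\varepsilon\,p^C_1(x).\tag{2}$$
By induction, this is positive if $x$ is adjacent to $v_C$.

Symmetrically, a black vertex $b\ne g$ of $C$ satisfies $p_k(x)<p_k(b)$ for all $x$ inside $C$, unless $b=f_C$ and $k=j_C$. In that case,
$$p_{j_C}(x)-p_{j_C}(f_C)=\varepsilon\,p^C_2(x),\tag{3}$$
which is negative if $x$ is adjacent to $f_C$. Hence $p$ is a layout.

*Exposed pairs are reversed.* For a vertex $x\notin\{u,g\}$ of $Q$, let $\hat x=x$ if $x$ belongs to $R$. Otherwise, let $\hat x$ be the face of $R$ that has $x$ inside. By our choice of $\delta$ and $\varepsilon$, the point $p(x)$ is as close to $q(\hat x)$ as we wish.

Let $(w,b)$ be an exposed pair. If $\hat w\not\preceq\hat b$, then (F1) gives a coordinate $k$ with $q_k(\hat w)>q_k(\hat b)$, and hence $p_k(w)>p_k(b)$. By (F2), we have $k=1$ if $w=v$, and $k=2$ if $b=f$.

Now let $\hat w\preceq\hat b$. Since $w$ and $b$ are not adjacent, they do not both belong to $R$. Three possibilities remain.

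- Both vertices lie inside the same face $C$. Then $p^C$ reverses the pair, and so does $p$.
- The vertex $w$ lies on a face $C$, and $b$ lies inside $C$. As the pair is not hidden, $w=v_C$. Induction gives $p^C_1(b)<0$. By (2), the pair is reversed in coordinate $i_C$, which is $1$ if $w=v$.
- The vertex $b$ lies on a face $C$, and $w$ lies inside $C$. Then $b=f_C$ and $p^C_2(w)>0$. By (3), the pair is reversed in coordinate $j_C$, which is $2$ if $b=f$. ∎

## 3 Tight bound for disks and other convex shapes

We now apply Proposition 7 to the overlap graph $G$. Afterward, we give instances that attain the resulting bound.

**High-level intuition.** Each coordinate of a layout can be read as a timetable. It assigns to each start position a time by which it is vacated, and to each target position a time from which it is free. If $(S_i,T_i)$ is reversed, the target of object $i$ is free before the object has to leave, so it needs no parking.

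It therefore suffices to make all pairs $(S_i,T_i)$ exposed. We use sizes as weights. A position surrounded by a $4$-cycle turns out to be strictly smaller than the heavy vertex of the opposite color, so these two cannot belong to the same object.

**Why an object cannot be hidden from its target.** The planarity of the overlap graph is known [3]. We need a specific drawing, which comes from the usual argument for additively weighted Voronoi diagrams.

**Lemma 8.** *Suppose that none of the $2n$ positions is contained in another. Then $G$ has a plane drawing in which each vertex $X$ lies at $c_X$, and each edge $XY$ consists of two segments $c_Xm$ and $mc_Y$ with $m\in X\cap Y$.*

*Proof.* The centers are distinct, since concentric copies are nested. Let $\gamma(x)=\inf\{t>0: x\in tK\}$, and set $d_X(x)=\gamma(x-c_X)-r_X$ for each position $X$. Then $X=\{x: d_X(x)<0\}$. Since $\gamma$ is subadditive,
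$$d_X(x)\le d_X(y)+\gamma(x-y),\tag{4}$$
with equality if $y$ lies on the segment $c_Xx$.

Consider an edge $XY$. The function $d_X-d_Y$ is negative on $X\setminus Y$ and positive on $Y\setminus X$, and both sets are nonempty. As $X\cup Y$ is connected, the function vanishes at some point $m\in X\cap Y$. We draw the edge with its bend at $m$, and call $c_Xm$ a *leg* of $X$.

Every other position $Z$ is disjoint from $X$ or from $Y$, so $d_Z(m)\ge0>d_X(m)$. By (4), every point $y$ of the leg $c_Xm$ satisfies
$$d_X(y)\le d_Y(y)\qquad\text{and}\qquad d_X(y)<d_Z(y)\ \text{ for all } Z\notin\{X,Y\}.\tag{5}$$

Consequently, legs of two different vertices can meet only if they belong to the same edge. If two legs of $X$ shared a point other than $c_X$, one would contain the bend of the other, contradicting (5).

Finally, suppose that a leg of $X$ contains the center of a position $Z\ne X$. Then (5) gives $d_X(c_Z)\le-r_Z$, and (4) gives $d_X\le d_Z$ everywhere. Hence $Z\subseteq X$, a contradiction. This also shows that the two legs of an edge meet only at its bend. ∎

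**Lemma 9.** *In this drawing, let $C=XYX'Y'$ be a $4$-cycle, and let $Z$ be a vertex inside $C$ of the same color as $Y$ and $Y'$. Then $r_Z<\max\{r_X,r_{X'}\}$.*

*Proof.* Suppose that $r_Z\ge\max\{r_X,r_{X'}\}$. Let $A$ be the set of points $c$ such that $c+r_ZK$ overlaps $Y$. This is the Minkowski sum of $Y$ and $-r_ZK$, so it is convex and contains $Y$. It also contains $c_X$, since $X$ overlaps $Y$ and $X\subseteq c_X+r_ZK$. Likewise, it contains $c_{X'}$. Thus $A$ contains the drawn path $XYX'$. The analogous convex set $A'$ for $Y'$ contains the drawn path $XY'X'$.

The position $Z$ is disjoint from $Y$ and $Y'$, so $c_Z\notin A\cup A'$. Both paths can therefore be deformed to the segment $c_Xc_{X'}$, with their endpoints fixed, without meeting $c_Z$. Hence $C$ has winding number zero around $c_Z$, contradicting that $Z$ lies inside $C$. ∎

**Completing the overlap graph.** Next, we extend the drawing to a quadrangulation without creating new hidden pairs among the original vertices.

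**Lemma 10.** *Every simple plane bipartite graph $G$ with at least three vertices extends, with its drawing and coloring, to a quadrangulation $Q$ such that:*

1. *$G$ is an induced subgraph of $Q$, and all its vertices are inner vertices of $Q$;*
2. *every $4$-cycle of $Q$ through a vertex of $G$ is a cycle of $G$ or has no vertex inside.*

*Proof.* Add edges to obtain a simple plane triangulation. Subdivide each added edge into a path of length four if its ends have the same color, and of length five otherwise. The resulting graph $G'$ is $2$-connected and bipartite, and it has the same $4$-cycles as $G$.

In each face of $G'$, with boundary cycle $x_1\dots x_{2k}$, draw a new cycle $y_1\dots y_{2k}$ close to the boundary and add the edges $x_hy_h$. In the remaining part of the face, add a vertex adjacent to $y_2,y_4,\dots,y_{2k}$. This gives a quadrangulation $Q$ whose outer cycle avoids $G'$, and the first property follows.

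A $4$-cycle that meets $G'$ but is not contained in it must use two of the edges $x_hy_h$ added in one face. It is therefore of the form $x_hy_hy_{h+1}x_{h+1}$, and such a cycle has no vertex inside. ∎

**Theorem 2 (restated).** *In every instance consisting of homothetic copies of a planar convex shape, the objects can be partitioned into three direct sets.*

*Proof.* We use induction on $n$. The claim is trivial for $n\le3$.

Suppose first that $S_i\subseteq T_j$ for some $i$ and $j$. Then $S_i$ overlaps no other target. Partition the objects other than $i$ by induction, and add $i$ as the last element of a set that does not contain $j$. This set remains direct. If $T_i\subseteq S_j$, we proceed in the same way and add $i$ as the first element.

We may now assume that no position is contained in another. Draw $G$ as in Lemma 8, and extend it to a quadrangulation $Q$ as in Lemma 10. Choose distinct positive weights on $Q$ such that $\rho(X)<\rho(Y)$ for all positions with $r_X<r_Y$.

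We claim that every pair $(S_i,T_i)$ is exposed. It is not adjacent, by the definition of $G$ and Lemma 10(1). Suppose that one of its vertices, $X$, is a heavy vertex of a $4$-cycle $C$, and that the other one, $Z$, lies inside $C$. By Lemma 10(2), $C$ is a cycle of $G$. Let $X'$ be the vertex of $C$ opposite to $X$. Since $X$ is heavy, $r_{X'}\le r_X$. Lemma 9 now gives $r_Z<r_X$. This is impossible, as $S_i$ and $T_i$ have the same size.

By Proposition 7, $G$ thus has a layout $p$ that reverses every pair $(S_i,T_i)$. Assign each object $i$ to one set $D_k$ for which $p_k(S_i)>p_k(T_i)$, and order $D_k$ by increasing $p_k(S_i)$, breaking ties arbitrarily. If $i,j\in D_k$ are distinct and $T_i$ overlaps $S_j$, then
$$p_k(S_j)<p_k(T_i)<p_k(S_i),$$
so $j$ precedes $i$. Hence $D_1$, $D_2$, and $D_3$ are direct. ∎

**Construction of the tight instances.** For disks, the lower bound is due to Bereg and Dumitrescu [3]. It comes from triples of objects that block one another. We check that such triples exist for every convex shape.

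**Lemma 11.** *For every convex shape $K$, there is an instance with three translates of $K$ in which $T_i$ overlaps $S_j$ whenever $i\ne j$. This remains a valid instance with the same property under sufficiently small changes of the three sizes.*

*Proof.* Let $\|\cdot\|$ be the norm with open unit ball $K-K=\{x-y:x,y\in K\}$. Two translates of $K$ overlap if their centers have distance less than $1$, and they have disjoint closures if the distance exceeds $1$. We first find vectors $a,b$ with
$$\|a\|=\|b\|=\|a-b\|=1\qquad\text{and}\qquad\|a+b\|,\ \|2a-b\|,\ \|2b-a\|>1.$$

If the unit ball is a parallelogram, we choose coordinates in which $\|\cdot\|$ is the maximum norm, and take $a=(1,\frac12)$ and $b=(0,1)$.

Otherwise, take any unit vectors $a,b$ with $\|a-b\|=1$; these exist by continuity. From $2a=(a+b)+(a-b)$ we get $\|a+b\|\ge1$. In case of equality, the parallelogram with corners $\pm(a+b)$ and $\pm(a-b)$ would have all corners and all side midpoints on the unit circle. By convexity, it would be the unit ball. Thus $\|a+b\|>1$. The same argument for $(a,a-b)$ and for $(b,b-a)$ gives the other two inequalities.

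In the hexagon $a,\ b,\ b-a,\ -a,\ -b,\ a-b$, consecutive vertices have distance $1$, and vertices two steps apart have distance greater than $1$. Shrink the hexagon slightly. Center the start positions at three alternate vertices, and center the target of each object at the vertex opposite to its start. The starts have pairwise disjoint closures, and so do the targets. Each target overlaps the starts of the other two objects. All these conditions are stable under small changes of the sizes. ∎

**Theorem 3 (restated).** *For every planar convex shape $K$, any $n$ homothetic copies of $K$ can be reconfigured with at most $\lfloor 5n/3\rfloor$ moves. For every $K$ and $n$, this bound is attained both by labeled translates and by unlabeled copies of different sizes.*

*Proof.* By Theorem 2, some direct set has at least $\lceil n/3\rceil$ elements. Hence $2n-\lceil n/3\rceil=\lfloor5n/3\rfloor$ moves suffice.

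For the lower bound, consider the labeled triple from Lemma 11. Every object has to move. If two objects moved only once each, the first of them to move would find its target blocked by the other. Thus the triple needs five moves, any two of its objects need three, and a single one needs one.

Write $n=3k+s$ with $s\in\{0,1,2\}$. Take $k$ copies of the triple and $s$ objects of one further copy, with the copies far apart. Depending on $s$, this instance needs $5k$, $5k+1$, or $5k+3$ moves, which is $\lfloor5n/3\rfloor$ in each case. For the unlabeled version, perturb the sizes so that all $n$ are distinct. Every object then has only one possible target, and the same bound applies. ∎

If we instead use a direct set of largest total cost, the parked objects account for at most two thirds of $\sum_i\omega_i$. This proves Corollary 4.

## 4 Conclusion

We have shown that $\lfloor 5n/3\rfloor$ is the exact worst-case number of lifting moves for $n$ disks of arbitrary radii, and for homothetic copies of any planar convex shape. In graph terms, the dependency digraph of every such instance can be partitioned into three acyclic sets, and so it has a feedback vertex set of size at most $\lfloor 2n/3\rfloor$. Our argument depends on planarity, and it does not determine the corresponding constant for balls in three dimensions.

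**AI disclosure.** The proofs and the text of this manuscript were produced by Claude, an AI model.

## References

[1] M. Abellanas, S. Bereg, F. Hurtado, A. García Olaverri, D. Rappaport, and J. Tejel. Moving coins. *Computational Geometry* 34:35–48, 2006.

[2] M. Abrahamsen and D. Halperin. Ten problems in geobotics. arXiv:2408.12657, 2024.

[3] S. Bereg and A. Dumitrescu. The lifting model for reconfiguration. *Discrete & Computational Geometry* 35:653–669, 2006. Preliminary version in *Proc. SoCG 2005*, 55–62.

[4] S. Bereg, A. Dumitrescu, and J. Pach. Sliding disks in the plane. *International Journal of Computational Geometry & Applications* 18:373–387, 2008.

[5] G. Brightwell and W. T. Trotter. The order dimension of convex polytopes. *SIAM Journal on Discrete Mathematics* 6:230–245, 1993.

[6] A. Dumitrescu. Mover problems. In J. Pach, editor, *Thirty Essays on Geometric Graph Theory*. Springer, 2013.

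[7] A. Dumitrescu and M. Jiang. On reconfiguration of disks in the plane and related problems. *Computational Geometry* 46:191–202, 2013.

[8] S. Felsner. Geodesic embeddings and planar graphs. *Order* 20:135–150, 2003.

[9] S. Felsner and S. Kappes. Orthogonal surfaces. arXiv:math/0602063, 2006. Journal version: Orthogonal surfaces and their CP-orders. *Order* 25:19–47, 2008.

[10] S. Felsner, C. M. Li, and W. T. Trotter. Adjacency posets of planar graphs. *Discrete Mathematics* 310:1097–1104, 2010.

[11] S. Felsner and F. Zickfeld. Schnyder woods and orthogonal surfaces. *Discrete & Computational Geometry* 40:103–126, 2008.

[12] K. Gao, S. W. Feng, and J. Yu. On minimizing the number of running buffers for tabletop rearrangement. In *Robotics: Science and Systems*, 2021. arXiv:2105.06357.

[13] S. D. Han, N. M. Stiffler, A. Krontiris, K. E. Bekris, and J. Yu. Complexity results and fast methods for optimal tabletop rearrangement with overhand grasps. *International Journal of Robotics Research* 37, 2018.

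[14] E. Miller. Planar graphs as minimal resolutions of trivariate monomial ideals. *Documenta Mathematica* 7:43–90, 2002.

[15] W. Schnyder. Planar graphs and poset dimension. *Order* 5:323–343, 1989.
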